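\documentclass[draftcls, onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[nospace]{cite}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\allowdisplaybreaks[1]
\def\Pr{{\mathrm{Pr}}}
\def\E{{\mathrm E}}

\begin{document}

\title{\huge Cut-Set Bounds for Networks with a Deadline:\\ The Coding Gain Is $\Theta(\log\log D)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source streams messages to a destination through a network of independent point-to-point channels, each of which has a delay that may be zero. If decoding can be postponed indefinitely, the delays do not affect the capacity, and routing achieves the cut-set bound. If every message must be decoded within $D$ time slots, network coding can outperform routing. The largest possible gain was known to lie between a factor approaching $2$ and a factor $O(\log D)$. In this paper, we show that it is $\Theta(\log\log D)$. In every network, routing achieves the cut-set bound for deadline $D$ to within a factor $O(\log\log D)$. Conversely, we construct networks in which a binary linear code outperforms routing by a factor $\Omega(\log\log D)$, so the coding gain is unbounded even with one source and one destination. More generally, if routing is allowed $\Delta$ extra slots, the largest gain has order $\log\log (D/(\Delta+1))$. The same proofs show that the flow-cut gap of triangle-cast networks with $k$ sources, which is the integrality gap of the skew multicut problem, is $\Theta(\log\log k)$.
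\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{his} paper studies how the delays inside a network limit its capacity, and how well a cut-set bound describes that limit. Effros \cite{Effros} showed that the capacity of a memoryless network is the same for all positive values of the delays. Fong and Yeung \cite{FongYeung} showed that it can change when some nodes act with zero delay, and they extended the cut-set bound to such networks. Both works decode at the end of an arbitrarily long transmission, and this is why neither can distinguish a short positive delay from a long one. The size of a delay matters once each message has a \textit{deadline}, that is, once it must be decoded within $D$ time slots of its release.

With a deadline, even one source and one destination joined by noiseless links pose a difficult problem. Wang and Chen \cite{WangChen} discovered that routing is then suboptimal, and they found networks in which coding improves on it by a factor arbitrarily close to~$2$. Chekuri, Kamath, Kannan and Viswanath \cite{CKKV} proved a cut-set bound based on the time-expanded network and showed that routing achieves it to within a factor $O(\log D)$. Their proof goes through a traffic pattern called \textit{triangle-cast}. The associated cut problem is studied in combinatorial optimization under the names \textit{skew multicut} and \textit{linear $k$-cut} \cite{EJTT,ChekuriMadan,BCKM}, where the known bounds on the flow-cut gap are likewise a constant and $O(\log k)$. To our knowledge, it has remained open whether the coding gain or the flow-cut gap is bounded by a constant.

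\subsection{Main Contribution}
We show that both are unbounded, and we determine their order of growth.

First, we prove that routing achieves the cut-set bound for deadline $D$ to within a factor $O(\log\log D)$. This holds in every network of independent discrete memoryless channels, with or without cycles and zero-delay links. One linear program therefore gives the capacity to within this factor.

Second, we construct networks in which coding outperforms routing by a factor $\Omega(\log\log D)$. The codes use only modulo-$2$ additions of single bits and make no errors. The construction is simplest with zero-delay links, and it extends to networks in which every link has unit delay.

Both results remain tight when routing is given more time than coding. If routing may exceed the deadline by a small fraction $\epsilon\ge 1/D$, the largest coding gain is $\Theta(\log\log(1/\epsilon))$.

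\subsection{Paper Outline}
Section~\ref{secNotation} fixes the notation, and Section~\ref{secExample} shows on a small network why coding helps. Section~\ref{secModel} describes the model. Section~\ref{secResults} defines the capacity, the routing rate and the cut-set bound, and states the two main theorems. Sections~\ref{secUpper} and~\ref{secLower} prove them. Section~\ref{secUnit} treats networks with unit delays, Section~\ref{secTriangle} treats triangle-cast networks, and Section~\ref{secConclusion} lists what remains open.

\section{Notation}\label{secNotation}
We write $\log$ for the logarithm to base $2$, $\ln$ for the natural logarithm and $\mathrm e$ for its base. For a positive integer $k$, let $[k]\triangleq\{1,\ldots,k\}$. Inequalities between real vectors hold coordinatewise, and $\mathbf 1_J$ is the indicator vector of a set $J$ of coordinates. Sums of bits are taken modulo $2$. Paths and walks are directed. Strings are ordered lexicographically, with every proper prefix of a string preceding that string.

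\section{A Motivating Example}\label{secExample}
The following network reproduces the factor $2$ of \cite{WangChen}. Every link carries one bit per slot. There are $k+1$ links $v^-\to v^+$, $0\le v\le k$, which we call \textit{relay links}, and there are $k$ further nodes $o_1,\ldots,o_k$. Node $v^+$ has a link to $u^-$ for every $u<v$ and a link to $o_j$ for every $j>v$. All these links have zero delay. For $i,j\in[k]$, the source has a link of delay $k-i$ to $i^-$, and $o_j$ has a link of delay $j-1$ to the destination. The deadline is $D=k-1$.

A path that enters at $i^-$ and leaves at $o_j$ has delay $D+j-i$. It meets the deadline only if $j\le i$, and in that case it uses at least two relay links. Routing therefore achieves a rate of at most $(k+1)/2$.

Now let $b_i$ be the bit that reaches $i^-$ from the source in the current slot, and let $b_0=0$. Relay link $v$ carries $Z_v=b_v+\sum_{u>v}Z_u$. Then $\sum_{u\ge v}Z_u=b_v$ for every $v$, so $o_j$ obtains $\sum_{v<j}Z_v=b_j$. Every bit arrives after exactly $D$ slots, and the rate is $k$.

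Here each relay link serves two streams at once. In Section~\ref{secLower}, a typical relay link will serve an unbounded number of streams. The difficulty is that the links needed to separate the streams also offer shortcuts to routing. We must arrange that all of those shortcuts miss the deadline.

\section{Discrete Memoryless Network with Link Delays}\label{secModel}
\begin{Definition}
A \textit{network} is a finite directed multigraph $(\mathcal V,\mathcal E)$ with a source $s$ and a destination $t\ne s$. Each link $e\in\mathcal E$ is a discrete memoryless channel of capacity $c_e$ and has an integer delay $\delta_e\ge0$. Different links have independent noise. The links of zero delay contain no cycle.
\end{Definition}

The last condition excludes deadlocks, as does the feasibility condition of \cite{FongYeung}. In each slot the nodes act in an order in which every zero-delay link points forward. A processing delay at a node can be added to its outgoing links.

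\begin{Definition}\label{defCode}
An \textit{$(n,K,R)$-code with deadline $D$} uses every link $n$ times in each of the slots $1,\ldots,K+D$, as follows.
\begin{enumerate}
\item The messages $W_1,\ldots,W_K$ are independent and uniform on a finite set of size at least $2^{nR}$. The source learns $W_y$ at the start of slot $y$.
\item For each link $e$ from $u$ to $v$, the block of $n$ inputs sent in slot $\tau$ is a function of what $u$ has learned in slots $1,\ldots,\tau$. Node $v$ learns the corresponding block of outputs in slot $\tau+\delta_e$.
\item For each $y\in[K]$, the destination forms an estimate $\hat W_y$ from what it has learned in slots $1,\ldots,y+D$.
\end{enumerate}
The error probability of the code is $\Pr\{\hat W_y\ne W_y\text{ for some }y\}$.
\end{Definition}

\section{Deadline Capacity and Routing Rate and Their Cut-Set Bound}\label{secResults}
\begin{Definition}
A rate $R$ is \textit{achievable with deadline $D$} if, for every $K$ and every $\epsilon>0$, there is an $(n,K,R)$-code with deadline $D$ and error probability at most $\epsilon$ for some $n$. The \textit{deadline capacity} $C_D$ is the supremum of these rates.
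\end{Definition}

\begin{Definition}
Let $\mathcal P_D$ be the set of paths from $s$ to $t$ of total delay at most $D$. The \textit{routing rate} is
\begin{equation}
F_D\triangleq\max\Big\{\sum_{P\in\mathcal P_D}f_P\ :\ f_P\ge0,\ \sum_{P\ni e}f_P\le c_e\text{ for all }e\in\mathcal E\Big\}.\label{eqLP}
\end{equation}
\end{Definition}

\begin{Definition}
For a given $K$, the \textit{time-expanded graph} has vertex set $\mathcal V\times[K+D]$. It has a \textit{memory arc} from $(v,\tau)$ to $(v,\tau+1)$ for each node $v$, and a \textit{transmission arc} of capacity $c_e$ from $(u,\tau)$ to $(v,\tau+\delta_e)$ for each link $e$ from $u$ to $v$, whenever both ends are vertices. A \textit{deadline cut} is a set $\mathcal A$ of transmission arcs that meets every path from $(s,y)$ to $(t,y+D)$ for every $y\in[K]$. Writing $c(\mathcal A)$ for its total capacity, we define the \textit{cut-set bound}
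\[
U_D\triangleq\inf_{K\ge1}\ \frac1K\min_{\mathcal A}c(\mathcal A).
\]
\end{Definition}

Our main results are an upper bound valid for every network and a construction that matches it.

\begin{Theorem}\label{thmUpper}
Let $D,\Delta\ge0$ be integers and let $M\triangleq D/(\Delta+1)$. Every network satisfies
\begin{equation}
F_D\le C_D\le U_D\le 8\ln\big(\lceil\log(\lceil M\rceil+1)\rceil+2\big)\,F_{D+\Delta}.\label{eqUpper}
\end{equation}
\end{Theorem}

\begin{Theorem}\label{thmLower}
Let $D,\Delta\ge0$ be integers with $M\triangleq D/(\Delta+1)\ge2$. There is an acyclic network of noiseless binary links in which $F_{D+\Delta}>0$ and
\begin{equation}
C_D\ge\frac{\log\log M-5}{174}\,F_{D+\Delta}.\label{eqLower}
\end{equation}
A rate at least equal to the right-hand side is achieved without error by a time-invariant binary linear code with $n=1$.
\end{Theorem}

\begin{Remark}
Take suprema over all networks with $F_{D+\Delta}>0$. The two theorems give
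\[
\sup\frac{C_D}{F_{D+\Delta}}=\Theta(\log\log M)\qquad\text{and}\qquad\sup\frac{U_D}{F_{D+\Delta}}=\Theta(\log\log M)
\]
as $M\to\infty$, with absolute constants. The case $\Delta=0$ improves both the lower bound of \cite{WangChen} and the upper bound of \cite{CKKV} to $\Theta(\log\log D)$.
\end{Remark}

\begin{Remark}
For noiseless links, the inequality $C_D\le U_D$ is essentially the cut-set bound of \cite{CKKV}. The new part of \eqref{eqUpper} is the last inequality.
\end{Remark}

\begin{Remark}
We have not optimized the constants. Theorem~\ref{thmLower} identifies the order of growth, but the factor in \eqref{eqLower} exceeds $2$ only for extremely large $D$.
\end{Remark}

\section{Proof of Upper Bound on Coding Gain}\label{secUpper}
We prepare for Theorem~\ref{thmUpper} with a proposition and a lemma. The proposition is standard and is proved in the appendix.

\begin{Proposition}\label{propCutset}
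Every network satisfies $F_D\le C_D\le U_D$.
\end{Proposition}

To find a small deadline cut, we give each vertex of the time-expanded graph a real label and cut the arcs along which the label decreases. The label is found by a binary search over release times. Paying a constant at each level of the search would give a logarithmic factor, as in the divide-and-conquer arguments of \cite{CKKV,EJTT}. We instead allow the search to stop early, and we charge the probability of cutting an arc to the probability that the searches of its two ends stop or separate. Thresholds with a truncated exponential distribution make this possible. They are a familiar tool in graph decomposition \cite{Bartal}, and a related doubly logarithmic factor appears in the work of Seymour \cite{Seymour}.

\begin{Lemma}\label{lemLabel}
Let $k,w\ge1$ be integers and let $h\triangleq\lceil\log w\rceil+1$. There is a random function $\Lambda:[0,1]^k\to\mathbb R$ with the following properties.
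\begin{enumerate}
\item[(a)] Almost surely, for all $\phi\in[0,1]^k$ and $j\in[k]$: if $\phi(i)=0$ for all $i\le j$, then $\Lambda(\phi)>j$; and if $\phi(i)=1$ for all $i\ge j$, then $\Lambda(\phi)<j$.
\item[(b)] Let $\epsilon\ge0$. Suppose that $\phi'(i)\le\phi(i)+\epsilon$ for all $i$, and that $\phi'(i)\le\phi(i)$ for all $i$ outside a set $I$ of $w$ consecutive integers. Then
\[
\Pr\{\Lambda(\phi')<\Lambda(\phi)\}\le8\epsilon\ln(h+1).
\]
\end{enumerate}
\end{Lemma}
\begin{IEEEproof}
By appending coordinates equal to $1$ to every vector, we may assume that $k+1$ is a power of $2$. Arrange $[k]$ as a complete binary search tree, so that the height of key $i$ is the exponent of the largest power of $2$ dividing $i$. Give the keys independent thresholds $\theta_i\in(0,1/2]$ with distribution function
\[
G(z)=\frac{(h+1)^{2z}-1}{h}\quad\text{for }0\le z\le\tfrac12,\qquad G(z)=1\quad\text{for }z\ge\tfrac12 .
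\]
Let $\lambda\triangleq2\ln(h+1)$. Since $G'=\lambda(G+1/h)$ on $(0,1/2)$,
\begin{equation}
G(z')-G(z)\le\lambda(z'-z)\big(G(z')+1/h\big)\qquad\text{for }0\le z\le z'.\label{eqHazard}
\end{equation}

The search for $\phi$ starts at the root. At key $i$ it moves right if $\phi(i)<\theta_i$, moves left if $\phi(i)>1-\theta_i$, and otherwise stops with $\Lambda(\phi)=i$. If it moves right or left from a leaf $i$, then $\Lambda(\phi)=i+1/3$ or $i-1/3$ respectively. Thus the final label exceeds $i$ after a move to the right at $i$, and is less than $i$ after a move to the left.

Suppose that $\phi(i)=0$ for all $i\le j$. The search moves right at every key $i\le j$ that it visits. Hence it either reaches $j$ and moves right, or leaves the path from the root to $j$ by stopping or moving right at a key larger than $j$. In both cases $\Lambda(\phi)>j$. The second half of (a) is symmetric.

For (b), run the searches for $\phi$ and $\phi'$ together. Let $r_i$ be the probability that both visit key $i$. This event is independent of $\theta_i$. Given that both visit $i$, let $q_i$ be the probability that they neither both move left nor both move right. This happens at no more than one key, so
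\begin{equation}
\sum_ir_iq_i\le1.\label{eqOnce}
\end{equation}
The keys visited by a search have distinct heights, and $I$ contains at most one multiple of $2^{h-1}$. Therefore a search visits at most $h$ keys of $I$, and
\begin{equation}
\sum_{i\in I}r_i\le h.\label{eqDepth}
\end{equation}

If $\Lambda(\phi')<\Lambda(\phi)$, then at some key $i$ visited by both searches, either $\phi$ moves right and $\phi'$ does not, or $\phi'$ moves left and $\phi$ does not. With $f=\phi(i)$ and $f'=\phi'(i)$, these events are
\[
f<\theta_i\le f'\qquad\text{and}\qquad1-f'<\theta_i\le1-f .
\]
Both require $f'>f$, and hence $i\in I$. We bound their probabilities separately.

The first event is impossible unless $f<1/2$. In that case $\phi$ cannot move left, and $\phi'$ does not move right when $\theta_i\le f'$. Thus $q_i\ge G(f')$, and by \eqref{eqHazard} the event has probability at most $\lambda\epsilon(q_i+1/h)$.

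The second event is impossible unless $f'>1/2$. In that case $\phi'$ cannot move right, and $\phi$ does not move left when $\theta_i\le1-f$. Thus $q_i\ge G(1-f)$, and \eqref{eqHazard} gives the same bound.

Using \eqref{eqOnce} and \eqref{eqDepth}, we obtain
\[
\Pr\{\Lambda(\phi')<\Lambda(\phi)\}\le2\lambda\epsilon\sum_{i\in I}r_i(q_i+1/h)\le4\lambda\epsilon=8\epsilon\ln(h+1).
\]
\end{IEEEproof}

\begin{IEEEproof}[\textbf{Proof of Theorem~\ref{thmUpper}}]
By Proposition~\ref{propCutset}, only the last inequality in \eqref{eqUpper} remains. Linear programming duality applied to \eqref{eqLP} gives lengths $\ell_e\ge0$ such that every path in $\mathcal P_{D+\Delta}$ has length at least $1$ and
\begin{equation}
\sum_{e\in\mathcal E}c_e\ell_e=F_{D+\Delta}.\label{eqDual}
\end{equation}
For a node $v$ and an integer $b\le D+\Delta$, let $\psi(v,b)$ be the smaller of $1$ and the least length of a walk from $s$ to $v$ of delay at most $b$. It equals $1$ if there is no such walk, and in particular if $b<0$. For $b>D+\Delta$, let $\psi(v,b)\triangleq0$. The function $\psi$ is nonincreasing in $b$, and
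\begin{equation}
\psi(s,b)=0\quad\text{for }b\ge0,\qquad\psi(t,b)=1\quad\text{for }b\le D+\Delta.\label{eqEnds}
\end{equation}
For each link $e$ from $u$ to $v$,
\begin{equation}
\psi(v,b+\delta_e)\le\begin{cases}\psi(u,b)+\ell_e&\text{if }0\le b\le D+\Delta,\\ \psi(u,b)&\text{otherwise.}\end{cases}\label{eqStep}
\end{equation}
The first case follows by appending $e$ to a walk. In the second case, either the right-hand side is $1$ or the left-hand side is $0$.

Fix $K$. Let $g\triangleq\Delta+1$, $k\triangleq\lfloor K/g\rfloor+1$ and $w\triangleq\lceil M\rceil+1$, and take $h$ and $\Lambda$ from Lemma~\ref{lemLabel}. Give vertex $(v,\tau)$ the label $\Lambda(\phi_{v,\tau})$, where
\[
\phi_{v,\tau}(i)\triangleq\psi\big(v,\tau-(i-1)g\big),\qquad i\in[k].
\]
Let $\mathcal A$ be the set of arcs whose head has a smaller label than their tail. Since $\phi_{v,\tau+1}\le\phi_{v,\tau}$, Lemma~\ref{lemLabel}(b) with $\epsilon=0$ shows that $\mathcal A$ almost surely contains no memory arc.

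For $y\in[K]$, let $j=\lfloor y/g\rfloor+1$, so that $y-\Delta\le(j-1)g\le y$. By \eqref{eqEnds}, $\phi_{s,y}(i)=0$ for all $i\le j$ and $\phi_{t,y+D}(i)=1$ for all $i\ge j$. By Lemma~\ref{lemLabel}(a), the label of $(s,y)$ exceeds $j$ and the label of $(t,y+D)$ is less than $j$. Every path from the first vertex to the second therefore meets $\mathcal A$. Hence $\mathcal A$ is almost surely a deadline cut.

Consider the transmission arc of link $e$ that starts in slot $\tau$. The indices $i$ with $0\le\tau-(i-1)g\le D+\Delta$ are consecutive, and there are at most $\lceil(D+g)/g\rceil=w$ of them. By \eqref{eqStep} and Lemma~\ref{lemLabel}(b), the arc belongs to $\mathcal A$ with probability at most $8\ell_e\ln(h+1)$. It follows from \eqref{eqDual} that
\[
\E[c(\mathcal A)]\le8\ln(h+1)\,(K+D)\,F_{D+\Delta}.
\]
Some deadline cut has at most this capacity. Dividing by $K$ and letting $K\to\infty$ proves the theorem.
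\end{IEEEproof}

\section{Proof of Lower Bound on Coding Gain}\label{secLower}
The network is assembled from $(d+1)$-dimensional grids of relay links. A grid can carry one stream along each of its axes simultaneously. Each stream passes through $d+1$ grids and uses a different axis in each. Every grid is marked with $d$ elements of an ordered set, and these marks will certify that the shortcuts miss the deadline. The next definition describes the marks that one stream encounters.

\begin{Definition}\label{defSweep}
Let $\mathcal Q$ be a finite totally ordered set. A \textit{type} is a nondecreasing tuple $x=(x_1,\ldots,x_d)\in\mathcal Q^d$. A \textit{sweep} $\gamma=(a;x^0,\ldots,x^d)$ consists of an element $a\in\mathcal Q$, called its \textit{class}, and $d+1$ types such that
\begin{align}
x^j_r&<a\ \text{ for }r\le j,& x^j_r&\ge a\ \text{ for }r>j&&(0\le j\le d),\label{eqS1}\\
x^j_r&=x^{j-1}_r\ \text{ for }r<j,& x^j_r&\ge x^{j-1}_r\ \text{ for }r>j&&(1\le j\le d).\label{eqS2}
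\end{align}
For a finite multiset $\Gamma$ of sweeps, let
\[
\nu(x)\triangleq\max_{0\le j\le d}\big|\{\gamma\in\Gamma:x^j(\gamma)=x\}\big|\qquad\text{and}\qquad\nu(\Gamma)\triangleq\sum_x\nu(x).
\]
\end{Definition}

In step $j$ of a sweep, the $j$th mark drops below the class and no other mark decreases. The number $\nu(\Gamma)$ will be the number of grids. It is always at most $(d+1)|\Gamma|$. The following lemma reduces it to a constant multiple of $|\Gamma|$, and this saving is the source of the coding gain. The use of prefixes of a random string was suggested by the lower bound for the interior point problem in \cite{BNSV}.

\begin{Lemma}\label{lemSweep}
For every $d\ge1$ there are an ordered set $\mathcal Q$ with $\log\log|\mathcal Q|\le2d+5$ and a nonempty finite multiset $\Gamma$ of sweeps in $\mathcal Q$ such that $\nu(\Gamma)\le32|\Gamma|$.
\end{Lemma}
\begin{IEEEproof}
Let $L\triangleq2^{d+3}$, and let $\mathcal Q$ be the set of nonempty strings over $[2d]$ of length at most $3L$. Then $\log|\mathcal Q|\le3L\log(2d+1)\le2^{2d+5}$. We construct a random sweep, with finitely many outcomes of rational probability, such that
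\begin{equation}
\sum_x\max_{0\le j\le d}\Pr\{x^j=x\}\le32.\label{eqOverlap}
\end{equation}
Multiplying the probabilities by a common denominator then gives $\Gamma$.

\smallskip\noindent\textbf{Step 1: The random sweep.}
For $r\in[d]$, let $p_r\triangleq2^{r-d-1}$, and let $T_r$ and $T'_r$ have the geometric distribution
\[
\mu_r(l)\triangleq p_r(1-p_r)^{l-1},\qquad l=1,2,\ldots
\]
Let $\beta$ be uniform on $\{L+1,\ldots,2L\}$. All these variables are independent. Given them, let $\omega$ be a string of $3L$ independent letters, in which letter $\beta$ is uniform on $[d]$ and every other letter is uniform on $[2d]$. For $0\le j\le d$, let $\omega^j\in[2d]^{3L}$ be obtained from $\omega$ by adding $j$ to letter $\beta$. Put $S_r\triangleq T_r+\cdots+T_d$ and
\[
z^j_r\triangleq\begin{cases}\beta-S_r&\text{if }r\le j,\\ \beta+T'_{j+1}+\cdots+T'_{r-1}&\text{if }r>j,\end{cases}
\]
so that $z^j_{j+1}=\beta$ when $j<d$. Let $\mathcal B$ be the event that $\sum_rT_r\le L$ and $\sum_rT'_r\le L$. Each sum has mean less than $2^{d+1}=L/4$, so $\Pr\{\mathcal B\}\ge1/2$ by Markov's inequality. On $\mathcal B$,
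\[
1\le z^j_1<\cdots<z^j_d\le3L\qquad\text{and}\qquad z^j_1\le2L.
\]
Our random sweep is defined conditionally on $\mathcal B$. Its class $a$ is the prefix of $\omega$ of length $\beta$, and $x^j_r$ is the prefix of $\omega^j$ of length $z^j_r$. There are finitely many outcomes, and their probabilities are rational.

Each $x^j$ is a type, because its entries are successively longer prefixes of one string. For $r\le j$, the string $x^j_r$ is a proper prefix of $a$ and does not depend on $j$. For $r>j$, it agrees with $a$ in the first $\beta-1$ letters, and its next letter is $\omega_\beta+j$. These two facts give \eqref{eqS1} and \eqref{eqS2}.

\smallskip\noindent\textbf{Step 2: The gaps between the lengths.}
Fix $j$, and consider the gaps $z^j_{r+1}-z^j_r$ for $r\in[d-1]$ before conditioning on $\mathcal B$. They equal $T_r$ for $r<j$, $S_j$ for $r=j$, and $T'_r$ for $r>j$. They are therefore independent, and gap $r$ has distribution $\mu_r$ unless $r=j$. For $1\le j\le d-1$,
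\begin{align}
\Pr\{S_j=l\}&=\sum_{l'<l}\Pr\{S_{j+1}=l'\}\,p_j(1-p_j)^{l-l'-1}\notag\\
&\le\mu_j(l)\prod_{r>j}\E\big[(1-p_j)^{-T_r}\big]\notag\\
&\stackrel{\text{(a)}}{=}\mu_j(l)\prod_{r>j}\frac1{1-2^{j-r}}\notag\\
&\stackrel{\text{(b)}}{\le}4\mu_j(l),\label{eqGap}
\end{align}
where
\begin{enumerate}
\item[(a)] follows by summing a geometric series, which gives $\E[(1-p_j)^{-T_r}]=p_r/(p_r-p_j)$.
\item[(b)] follows from $\prod_{i\ge1}(1-2^{-i})\ge\frac12\big(1-\sum_{i\ge2}2^{-i}\big)=\frac14$.
\end{enumerate}

\smallskip\noindent\textbf{Step 3: A common dominating measure.}
The type $x^j$ is determined, by a rule that does not depend on $j$, by the triple
\[
\Xi^j\triangleq\big(z^j_1,\ (z^j_{r+1}-z^j_r)_{r\in[d-1]},\ \omega^j\big).
\]
Given all the $T_r$ and $T'_r$, the variable $z^j_1$ is a shift of $\beta$, so it takes each value with probability at most $1/L$. Given $\beta$ as well, $\omega^j$ takes each value with probability at most $2(2d)^{-3L}$. Together with \eqref{eqGap} and $\Pr\{\mathcal B\}\ge1/2$, this gives
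\[
\Pr\big\{\Xi^j=(z,(l_r)_{r\in[d-1]},\sigma)\,\big|\,\mathcal B\big\}\le\frac{16}{L}\,(2d)^{-3L}\prod_{r=1}^{d-1}\mu_r(l_r).
\]
The right-hand side does not depend on $j$. Its sum over $z\in[2L]$, all positive gaps and all $\sigma\in[2d]^{3L}$ is $32$. This proves \eqref{eqOverlap}.
\end{IEEEproof}

The next lemma turns sweeps into a network. The code inside a grid is a version, with boundary, of the product code on strong powers of a directed cycle studied by Gadouleau and Riis \cite{GadouleauRiis}.

\begin{Lemma}\label{lemNetwork}
Let $\Gamma$ be a nonempty finite multiset of sweeps in $\mathcal Q=[k]$. Let $m\triangleq d+1$ and $g\triangleq\Delta+1$, and suppose that $g(k-1)\le D$. There is an acyclic network of noiseless binary links in which
\begin{equation}
0<F_{D+\Delta}\le\frac{\nu(\Gamma)(m+1)^m}{m^2},\label{eqRouting}
\end{equation}
and in which a time-invariant binary linear code with $n=1$ achieves the rate $|\Gamma|m^d$ with deadline $D$ and no error.
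\end{Lemma}
\begin{IEEEproof}
We treat repeated members of $\Gamma$ as distinct sweeps.

\smallskip\noindent\textbf{Step 1: The network.}
For each type $x$, take $\nu(x)$ copies of $\{0,\ldots,m\}^m$, called the \textit{grids of type $x$}. Coordinates are indexed by $0,\ldots,d$. Assign each pair $(\gamma,j)$, with $\gamma\in\Gamma$ and $0\le j\le d$, to a grid of type $x^j(\gamma)$, in such a way that different pairs with the same $j$ receive different grids. The definition of $\nu(x)$ makes this possible. For $\xi\in[m]^d$, define the grid points
\[
\mathrm{in}_j(\xi)\triangleq(\xi_1,\ldots,\xi_j,0,\xi_{j+1},\ldots,\xi_d),\qquad\mathrm{out}_j(\xi)\triangleq(\xi_1,\ldots,\xi_j,m,\xi_{j+1},\ldots,\xi_d).
\]
They are the ends of a line parallel to axis $j$.

Besides $s$ and $t$, the network has two nodes $p^-$ and $p^+$ for each point $p$ of each grid, and a node $o(\gamma,j,\xi)$ for each $\gamma$, $j$ and $\xi$. We regard $o(\gamma,j,\xi)$ as located at the point $\mathrm{out}_j(\xi)$ of the grid of $(\gamma,j)$. The \textit{inner links} have zero delay and are of four kinds.
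\begin{enumerate}
\item[(L1)] For each point $p$ of each grid, there is a \textit{relay link} $p^-\to p^+$.
\item[(L2)] In each grid, there is a link $(p-\mathbf1_J)^+\to p^-$ whenever $J\ne\emptyset$ and both points lie in the grid.
\item[(L3)] In the grid of $(\gamma,j)$, there is a link $(\mathrm{out}_j(\xi)-\mathbf1_J)^+\to o(\gamma,j,\xi)$ for each $\xi$ and each $J$ with $j\notin J$.
\item[(L4)] For $1\le j\le d$, there is a link from $o(\gamma,j-1,\xi)$ to $\mathrm{in}_j(\xi)^-$ in the grid of $(\gamma,j)$.
\end{enumerate}
For each $\gamma$ and $\xi$ there are also two \textit{outer links}. One leads from $s$ to $\mathrm{in}_0(\xi)^-$ in the grid of $(\gamma,0)$ and has delay $g(k-a(\gamma))$. The other leads from $o(\gamma,d,\xi)$ to $t$ and has delay $D-g(k-a(\gamma))\ge0$.

There is no cycle within a grid, since a link of kind (L2) increases the sum of the coordinates. A link of kind (L4) leads from type $x^{j-1}(\gamma)$ to type $x^j(\gamma)$, which is lexicographically smaller by \eqref{eqS1} and \eqref{eqS2}. Hence the network is acyclic.

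\smallskip\noindent\textbf{Step 2: The code.}
Each message consists of one bit for each pair $(\gamma,\xi)$. The source sends this bit on the corresponding outer link as soon as the message is released, and it sends $0$ in slots without a message.

Fix a slot and a grid. A node $p^-$ has an incoming link from outside the grid only if $p=\mathrm{in}_j(\xi)$ for some $j$ and $\xi$. Such a point has exactly one zero coordinate, so it determines $j$ and $\xi$, and by the choice of the assignment there is at most one such link. Let $b(p)$ be the bit arriving on this link, or $0$ if there is none. We want the relay link at $p$ to carry
\[
Z(p)\triangleq\sum_{p'\le p}b(p').
\]
Inclusion and exclusion give
\[
Z(p)=b(p)+\sum_{J\ne\emptyset:\ p-\mathbf1_J\ge0}Z(p-\mathbf1_J),
\]
so $p^-$ can compute $Z(p)$, provided that the head of each relay link repeats its bit on all its outgoing links. Node $o(\gamma,j,\xi)$ forwards the sum of the bits it receives. By inclusion and exclusion in the coordinates other than $j$, this sum is
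\[
\sum_{J:\ j\notin J}Z\big(\mathrm{out}_j(\xi)-\mathbf1_J\big)=\sum_{l=0}^mb\big(\mathrm{in}_j(\xi)+l\,\mathbf1_{\{j\}}\big)=b\big(\mathrm{in}_j(\xi)\big).
\]
The last equality holds because the points with $l\ge1$ have no zero coordinate.

Thus the bit of $(\gamma,\xi)$ passes unchanged through $o(\gamma,0,\xi),\ldots,o(\gamma,d,\xi)$ within one slot. The delays of its two outer links add up to $D$. The code therefore achieves the rate $|\Gamma|m^d$.

\smallskip\noindent\textbf{Step 3: Paths that meet the deadline are long.}
Consider a path in $\mathcal P_{D+\Delta}$ whose first link belongs to the sweep $\gamma$ and whose last link belongs to the sweep $\gamma'$. Its delay is $D+g(a(\gamma')-a(\gamma))$. Since $\Delta<g$,
\begin{equation}
a(\gamma')\le a(\gamma).\label{eqClasses}
\end{equation}
For a type $x$, let $N(x)$ be the number of indices $r$ with $x_r<a(\gamma)$. To a node located at the point $p$ of a grid of type $x$, assign the potential
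\[
\pi(x,p)\triangleq mN(x)+p_{N(x)}.
\]
By \eqref{eqS1}, $N(x^0(\gamma))=0$, so the node following $s$ has potential $0$. By \eqref{eqS1} and \eqref{eqClasses}, $N(x^d(\gamma'))=d$, so the node preceding $t$ has potential $md+m=m^2$.

A link of kind (L1) leaves the potential unchanged, and a link of kind (L2) or (L3) raises it by at most $1$. We claim that a link of kind (L4) does not raise it. Such a link leads from $(x,p)$ to $(x',p')$, where $x=x^{j-1}$ and $x'=x^j$ are consecutive types of some sweep, $p=\mathrm{out}_{j-1}(\xi)$ and $p'=\mathrm{in}_j(\xi)$. The points $p$ and $p'$ agree outside coordinates $j-1$ and $j$, and $p_{j-1}=m$ and $p'_j=0$. In particular, $p'\le p$. There are three cases.

\smallskip\noindent\textbf{Case $N(x')<N(x)$:} Here $\pi(x',p')\le mN(x')+m\le mN(x)\le\pi(x,p)$.

\smallskip\noindent\textbf{Case $N(x')=N(x)$:} The claim follows from $p'\le p$.

\smallskip\noindent\textbf{Case $N(x')>N(x)$:} Since types are nondecreasing, every $r$ with $N(x)<r\le N(x')$ satisfies $x'_r<a(\gamma)\le x_r$. By \eqref{eqS2}, this forces $r=j$. Hence $N(x)=j-1$ and $N(x')=j$, and both potentials equal $mj$.

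\smallskip
The path therefore contains at least $m^2$ links of kinds (L2) and (L3). Each of them is immediately preceded by a relay link, so the path contains at least $m^2$ relay links. The network has $\nu(\Gamma)(m+1)^m$ relay links, each of unit capacity, which proves the upper bound in \eqref{eqRouting}. Finally, following the $d+1$ lines of one pair $(\gamma,\xi)$ gives a path of delay $D$, so $F_{D+\Delta}>0$.
\end{IEEEproof}

\begin{IEEEproof}[\textbf{Proof of Theorem~\ref{thmLower}}]
Let $d\triangleq\lfloor(\log\log M-5)/2\rfloor$. If $d<1$, the factor in \eqref{eqLower} is less than $1$, and a single link of zero delay suffices. Otherwise take $\mathcal Q$ and $\Gamma$ from Lemma~\ref{lemSweep}, and identify $\mathcal Q$ with $[k]$ in an order-preserving way. Since $k\le M$, Lemma~\ref{lemNetwork} applies. The ratio of the rate of its code to $F_{D+\Delta}$ is at least
\begin{equation}
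\frac{|\Gamma|\,m^{d+2}}{\nu(\Gamma)(m+1)^m}\ge\frac m{32}\Big(\frac m{m+1}\Big)^m\ge\frac m{32\,\mathrm e}\ge\frac{d+1}{87}.\label{eqRatio}
\end{equation}
The theorem follows because $d+1>(\log\log M-5)/2$.
\end{IEEEproof}

\section{Coding Gain of Networks with Unit Delays}\label{secUnit}
In the model of \cite{WangChen}, every link has unit delay. The order of the coding gain is the same in that model.

\begin{Corollary}
Among acyclic networks in which every link is noiseless, binary and of unit delay, and in which $F_D>0$, the supremum of $C_D/F_D$ is $\Theta(\log\log D)$ as $D\to\infty$.
\end{Corollary}
\begin{IEEEproof}
Theorem~\ref{thmUpper} gives the upper bound. For the lower bound, fix $d$ and take $k=|\mathcal Q|$ and $\Gamma$ from Lemma~\ref{lemSweep}. Let $m=d+1$ and
\[
H\triangleq k^d\big(2(m+1)^m+1\big).
\]
For $D\ge k+H+1$, build the network of Lemma~\ref{lemNetwork} with $\Delta=0$ and deadline $D-H-2$.

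For a node $v\notin\{s,t\}$, let $\eta(v)$ be the largest number of links on a path of inner links ending at $v$. Such a path visits at most $k^d$ grids, because their types strictly decrease, and it visits at most $2(m+1)^m+1$ nodes in each. Hence $\eta(v)\le H$. Give each inner link $u\to v$ the delay $\eta(v)-\eta(u)$. Add $\eta(v)+1$ to the delay of each link $s\to v$, and add $H-\eta(u)+1$ to the delay of each link $u\to t$.

All delays are now positive, and the delay of every path from $s$ to $t$ has grown by exactly $H+2$. The routing rate for deadline $D$ therefore equals the former routing rate. The code meets deadline $D$ if each node $v\notin\{s,t\}$ performs its operations $\eta(v)+1$ slots later than before. Replacing each link of delay $\delta$ by a chain of $\delta$ links of unit delay changes neither rate. By \eqref{eqRatio}, $C_D/F_D\ge(d+1)/87$. Since $\log\log(k+H+1)=O(d)$, we can take $d=\Omega(\log\log D)$.
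\end{IEEEproof}

\section{Triangle-Cast Network}\label{secTriangle}
A \textit{triangle-cast network} \cite{CKKV} is a directed graph with link capacities, sources $s_1,\ldots,s_k$ and destinations $t_1,\ldots,t_k$, in which $s_i$ may send to $t_j$ whenever $j\le i$. There are no delays. Let $F$ be the largest total flow between these pairs, and let $U$ be the least capacity of a set of links that meets every path between them. Finding $U$ is the skew multicut problem, and $F$ is the value of its standard linear relaxation. The bound proved in \cite{CKKV} is $U=O(\log k)F$.

\begin{Theorem}\label{thmTriangle}
Every triangle-cast network with $k$ sources satisfies
\[
U\le8\ln(\lceil\log k\rceil+2)\,F.
\]
For every $k\ge2$ there is an acyclic triangle-cast network with $F>0$ and a binary linear code of sum rate $R$ such that
\[
U\ge R\ge\frac{\log\log k-5}{174}\,F.
\]
\end{Theorem}
\begin{IEEEproof}
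By duality, there are lengths $\ell_e\ge0$ with $\sum_ec_e\ell_e=F$ under which the distance from $s_i$ to $t_j$ is at least $1$ for all $j\le i$. Let $\phi_v(i)$ be the smaller of $1$ and the distance from $\{s_i,\ldots,s_k\}$ to $v$. Apply Lemma~\ref{lemLabel} with $w=k$, and remove the links along which the label $\Lambda(\phi_v)$ decreases. For $j\le i$, part (a) gives $\Lambda(\phi_{s_i})>i\ge j>\Lambda(\phi_{t_j})$, so $s_i$ is separated from $t_j$. By part (b), link $e$ is removed with probability at most $8\ell_e\ln(\lceil\log k\rceil+2)$. This proves the first statement.

For the second, let $d=\lfloor(\log\log k-5)/2\rfloor$. If $d<1$, a single link from $s_1$ to $t_1$ suffices. Otherwise embed the ordered set of Lemma~\ref{lemSweep} in $[k]$ and take the network of Lemma~\ref{lemNetwork} with $D=k-1$ and $\Delta=0$. Discard the delays, and attach the outer links of each sweep $\gamma$ to $s_{a(\gamma)}$ and $t_{a(\gamma)}$ in place of $s$ and $t$. Step~2 of that lemma gives a code of sum rate $R=|\Gamma|m^d$ in which each $s_i$ sends to $t_i$. Every admissible path satisfies \eqref{eqClasses}, so Step~3 bounds $F$, and \eqref{eqRatio} gives the stated bound on $R/F$.

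Finally, let $\mathcal A$ be a set of links that meets every admissible path. After its removal, $t_j$ can be reached only from sources $s_i$ with $i<j$. The message of $s_j$ is therefore determined by the bits on $\mathcal A$ and the messages of $s_1,\ldots,s_{j-1}$. By induction on $j$, the bits on $\mathcal A$ determine all $R$ message bits. Hence $|\mathcal A|\ge R$.
\end{IEEEproof}

\begin{Remark}
The first half of the proof is a randomized polynomial-time $O(\log\log k)$-approximation algorithm for skew multicut. It also applies to linear $k$-cut, which is the case $s_i=t_{i+1}$, and improves the ratio $O(\log k)$ of \cite{EJTT}. The second half shows that no rounding of the standard relaxation can guarantee a ratio of smaller order against the value of that relaxation.
\end{Remark}

\section{Conclusion}\label{secConclusion}
For one source and one destination with deadline $D$, routing is within a factor $O(\log\log D)$ of the cut-set bound, and there are networks in which coding recovers a factor of this order. The same law holds for triangle-cast networks, with the number of sources in place of the deadline.

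Our results determine the order of the largest values of $C_D/F_D$ and $U_D/F_D$. For the third ratio $U_D/C_D$ they give only the upper bound $O(\log\log D)$. We do not know whether coding always achieves a constant fraction of the cut-set bound.

\appendix
\begin{IEEEproof}[\textbf{Proof of Proposition~\ref{propCutset}}]
Let $(f_P)$ attain \eqref{eqLP}, and fix $0<\rho<1$. Let each message consist of one part of $\lfloor n\rho f_P\rfloor$ bits for each path $P$, and forward that part along $P$ without waiting. In each slot, link $e$ must carry at most $n\rho c_e$ bits. A channel code does this with an error probability that vanishes as $n\to\infty$. For fixed $K$ there are finitely many blocks, so the union bound shows that every rate below $\rho F_D$ is achievable. Letting $\rho\to1$ gives $F_D\le C_D$.

For the converse, fix $K$, a deadline cut $\mathcal A$, and an $(n,K,R)$-code with error probability at most $\epsilon\le1/2$. For each transmission arc $\alpha$, write its output block $Y_\alpha$ as a function of its input block $X_\alpha$ and a noise variable $N_\alpha$, where the noise variables and the messages are all independent. Let $N$ collect the noise variables of the arcs outside $\mathcal A$, let $Y_{\mathcal A}\triangleq(Y_\alpha:\alpha\in\mathcal A)$, and let $W\triangleq(W_1,\ldots,W_K)$.

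Fix $y\in[K]$, and consider the vertices from which $(t,y+D)$ can be reached without using $\mathcal A$. They include no vertex $(s,\tau)$ with $\tau\ge y$, because memory arcs lead from $(s,y)$ to every such vertex. Every arc entering one of them either belongs to $\mathcal A$ or starts at another of them. By induction in the order of operation, what is known at each of these vertices is a function of $(W_1,\ldots,W_{y-1},Y_{\mathcal A},N)$. In particular,
\[
\hat W_y=\chi_y(W_1,\ldots,W_{y-1},Y_{\mathcal A},N)
\]
for some function $\chi_y$. Define recursively $\tilde W_y\triangleq\chi_y(\tilde W_1,\ldots,\tilde W_{y-1},Y_{\mathcal A},N)$. These estimates depend only on $(Y_{\mathcal A},N)$, and they are all correct whenever the code makes no error. With $H_{\mathrm b}$ denoting the binary entropy function, Fano's inequality gives
\[
(1-\epsilon)nKR\le H_{\mathrm b}(\epsilon)+I(W;Y_{\mathcal A}|N).
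\]
List the arcs of $\mathcal A$ in the order in which they are used, and let $Y_{<\alpha}$ denote the outputs of those preceding $\alpha$. Since $N_\alpha$ is independent of $(W,N,Y_{<\alpha},X_\alpha)$,
\[
I(W;Y_{\mathcal A}|N)=\sum_{\alpha\in\mathcal A}I(W;Y_\alpha|Y_{<\alpha},N)\le\sum_{\alpha\in\mathcal A}I(X_\alpha;Y_\alpha)\le n\,c(\mathcal A).
\]
Hence $(1-\epsilon)KR\le H_{\mathrm b}(\epsilon)+c(\mathcal A)$. If $R$ is achievable, we may let $\epsilon\to0$ and obtain $R\le c(\mathcal A)/K$. Since $K$ and $\mathcal A$ were arbitrary, $C_D\le U_D$.
\end{IEEEproof}

\begin{thebibliography}{11}

\bibitem{Effros}
M.~Effros, ``On dependence and delay: Capacity bounds for wireless networks,'' in \textit{Proc. IEEE Wireless Communications and Networking Conference}, 2012.

\bibitem{FongYeung}
S.~L.~Fong and R.~W.~Yeung, ``Cut-set bounds for networks with zero-delay nodes,'' \textit{IEEE Trans. Inf. Theory}, vol.~61, no.~7, 2015, arXiv:1312.1918.

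\bibitem{WangChen}
C.-C.~Wang and M.~Chen, ``Sending perishable information: Coding improves delay-constrained throughput even for single unicast,'' \textit{IEEE Trans. Inf. Theory}, vol.~63, no.~1, 2017.

\bibitem{CKKV}
C.~Chekuri, S.~Kamath, S.~Kannan, and P.~Viswanath, ``Delay-constrained unicast and the triangle-cast problem,'' in \textit{Proc. IEEE International Symposium on Information Theory}, 2015.

\bibitem{EJTT}
R.~F.~Erbacher, T.~Jaeger, N.~Talele, and J.~Teutsch, ``Directed multicut with linearly ordered terminals,'' preprint, 2014.

\bibitem{ChekuriMadan}
C.~Chekuri and V.~Madan, ``Approximating multicut and the demand graph,'' in \textit{Proc. ACM-SIAM Symposium on Discrete Algorithms}, 2017.

\bibitem{BCKM}
K.~B\'erczi, K.~Chandrasekaran, T.~Kir\'aly, and V.~Madan, ``A tight $\sqrt2$-approximation for linear 3-cut,'' in \textit{Proc. ACM-SIAM Symposium on Discrete Algorithms}, 2018.

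\bibitem{Bartal}
Y.~Bartal, ``Probabilistic approximation of metric spaces and its algorithmic applications,'' in \textit{Proc. IEEE Symposium on Foundations of Computer Science}, 1996.

\bibitem{Seymour}
P.~D.~Seymour, ``Packing directed circuits fractionally,'' \textit{Combinatorica}, vol.~15, no.~2, 1995.

\bibitem{BNSV}
M.~Bun, K.~Nissim, U.~Stemmer, and S.~Vadhan, ``Differentially private release and learning of threshold functions,'' in \textit{Proc. IEEE Symposium on Foundations of Computer Science}, 2015.

\bibitem{GadouleauRiis}
M.~Gadouleau and S.~Riis, ``Graph-theoretical constructions for graph entropy and network coding based communications,'' \textit{IEEE Trans. Inf. Theory}, vol.~57, no.~10, pp.~6703--6717, 2011.

\end{thebibliography}

\end{document}
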